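\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

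\begin{document}

\title[Strange attractors of holomorphic diffeomorphisms]{Strange hyperbolic attractors of holomorphic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an automorphism of a non-compact complex threefold with a uniformly hyperbolic attractor which is locally the product of a disc and a Cantor set. We also show that on a complex surface every hyperbolic attractor of an automorphism is a finite union of points or tori. Thus strange hyperbolic attractors occur in invertible holomorphic dynamics exactly in dimensions $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

This note is devoted to hyperbolic attractors of invertible holomorphic maps, see Definition~\ref{def-attractor}. We call such an attractor \emph{strange} if it is not a topological manifold. For real diffeomorphisms strange attractors abound. The basic examples are the solenoid of Smale \cite{Sm67} and, more generally, the \emph{expanding attractors} of Williams \cite{Wi74}, whose topological dimension equals the real rank of the unstable bundle.

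In the holomorphic category, the known results point towards rigidity. A hyperbolic attractor in a Stein manifold is a periodic orbit, because the iterates form a normal family near it. At the other extreme, the attractor is the whole manifold, and the map is Anosov. Here one has the following theorem of \'E.~Ghys.

\begin{theorem}[{\cite{Gh95}}]
\label{thm-ghys}
A holomorphic Anosov diffeomorphism of a compact complex surface is holomorphically conjugate to a linear automorphism of a complex torus.
\end{theorem}

Holomorphic Anosov diffeomorphisms are expected to be of algebraic origin in every dimension; see \cite{Gh95}, \cite{Ca04} and \cite{Zh26} for work in this direction. Fractal attractors are known for \emph{non-invertible} holomorphic maps, for instance for endomorphisms of~$\PP^2$, see \cite{JW00}. Complexifying a real analytic diffeomorphism is of no help, since a real strange attractor turns into a saddle set.

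This leaves the problem of whether an invertible holomorphic map can have a strange hyperbolic attractor at all. We are not aware of an example, or of an obstruction, in the literature. We solve the problem in every dimension. The first result is the following

\begin{theorem}
\label{thm-threefold}
There exist a smooth quasi-projective threefold $V$, an \'etale morphism $f\colon V\to V$, and a connected open subset $U\subset V$ in the Euclidean topology, such that
\begin{enumerate}
\item $f$ is injective on $U$, and $f(U)$ is relatively compact in $U$;
\item $\Lambda=\bigcap_{k\geq 0} f^k(U)$ is a mixing hyperbolic attractor with unstable bundle of complex rank one, and it attracts every point of $V$;
\item $\Lambda$ is locally homeomorphic to the product of a disc and a Cantor set.
\end{enumerate}
In particular, $\Lambda$ is a strange expanding attractor.
\end{theorem}

The map $f|_U$ extends to an automorphism of a complex manifold containing $U$, see Remark~\ref{rem-basin}. The second result extends Theorem~\ref{thm-ghys} from Anosov diffeomorphisms to all hyperbolic attractors.

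\begin{theorem}
\label{thm-surface}
Let $\Lambda$ be a hyperbolic attractor of an injective holomorphic self-map of a complex manifold of dimension at most $2$. Then every connected component of $\Lambda$ is a point, or is homeomorphic to a real $3$-torus, or is a complex $2$-torus. On each component, an iterate of the map is topologically conjugate to a linear automorphism.
\end{theorem}

All three cases occur, see Example~\ref{ex-inoue} for the second one. Taken together, the two theorems give

\begin{corollary}
\label{cor-main}
An automorphism of an $n$-dimensional complex manifold with a strange hyperbolic attractor exists if and only if $n\geq 3$.
\end{corollary}

Let us explain the construction. The obvious analogue of Smale's solenoid over an elliptic curve is a map $(z,w)\mapsto (2z,\varphi(z)+\varepsilon w)$. It fails, because a holomorphic function $\varphi$ on the curve is constant. We let $\varphi$ have a pole, and absorb the pole by doubling a point of the curve, in the same way as in the surfaces of Danielewski \cite{Da89}. The attractor is then a substitution tiling space in the sense of \cite{AP98}, embedded by series of Weierstrass type. Related series were used to produce meromorphic functions on laminations in \cite{Gh99} and \cite{De08}. In our case they transform by a contracting affine map under the substitution, and two of them suffice to separate the leaves. The proof of Theorem~\ref{thm-surface} rests on Brunella's classification of regular foliations on compact surfaces \cite{Br97}.

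The ambient manifolds in our examples are not compact, and we do not know the answer to the following

\begin{question}
Can an automorphism of a \emph{compact} complex manifold have a strange hyperbolic attractor?
\end{question}

\section{Preliminaries}

All manifolds are Hausdorff and second countable. Our references are \cite{Sm67} and \cite{Bo75} for hyperbolic dynamics, and \cite{BHPV04} for compact complex surfaces. The upper half-plane is denoted by $\HH$.

\subsection{Attractors}

\begin{definition}
\label{def-attractor}
Let $U$ be a complex manifold, and let $f\colon U\to U$ be an injective holomorphic map with relatively compact image. Then $\Lambda=\bigcap_{k\geq 0}f^k(U)$ is compact, and $f(\Lambda)=\Lambda$. We say that $\Lambda$ is a \emph{hyperbolic attractor} if it contains a dense forward orbit, and there is a continuous invariant splitting
\[
TU|_\Lambda=E^s\oplus E^u
\]
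such that $Df^k|_{E^s}$ and $Df^{-k}|_{E^u}$ tend to zero uniformly as $k\to+\infty$.
\end{definition}

Both summands are complex subbundles. Hence stable and unstable manifolds are immersed complex submanifolds.

\begin{remark}
\label{rem-basin}
Let $M$ be the direct limit of the sequence of open embeddings
\[
U\xrightarrow{f}U\xrightarrow{f}U\xrightarrow{f}\ldots
\]
It is a complex manifold containing $U$. The map $f$ extends to an automorphism of $M$, and $M=\bigcup_{k\geq 0}f^{-k}(U)$. We call $M$ the \emph{basin} of $\Lambda$. Conversely, an attractor of an automorphism is, by definition, obtained as above from an open subset $U$.
\end{remark}

We collect the classical facts that we need.

\begin{theorem}[{\cite{Sm67}, \cite{Bo75}, \cite{RS75}}]
\label{thm-classical}
A hyperbolic attractor is a finite disjoint union of mixing hyperbolic attractors of an iterate of the map. If $\Lambda$ is an infinite mixing hyperbolic attractor with basin $M$, then the following holds.
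\begin{enumerate}
\item For $x\in\Lambda$, the manifolds $W^s(x)$ and $W^u(x)$ are diffeomorphic to Euclidean spaces. One has $W^u(x)\subset\Lambda$, and both $W^u(x)$ and $W^s(x)\cap\Lambda$ are dense in $\Lambda$.
\item The stable manifolds are the leaves of a continuous foliation $\FF$ of $M$. In particular, $\Lambda$ and $M$ are connected.
\item The foliation $\FF$ has a holonomy invariant transverse measure $\mu$, which is locally finite and has full support, and $f^*\mu=e^h\mu$ for some $h>0$.
\end{enumerate}
\end{theorem}

In this situation we write $E^s$ for the tangent bundle of $\FF$ on the whole of $M$, and put $N=TM/E^s$. Forward iterates of $Df$ contract $E^s$ and expand $N$ exponentially, uniformly on compact subsets of $M$. For Anosov diffeomorphisms, the next lemma is contained in \cite{Gh95}.

\begin{lemma}
\label{lem-holomorphic}
If $\dim M=2$, and $E^s$ and $E^u$ are line bundles, then $\FF$ is holomorphic.
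\end{lemma}

\begin{proof}
Since $Df$ is conformal on $E^u$, in an adapted Hermitian metric we have
\[
\|Df|_{E^s}\|\cdot\|Df|_{E^u}\|\cdot\|(Df|_{E^u})^{-1}\|=\|Df|_{E^s}\|<1
\]
at every point of $\Lambda$. By the $C^r$ section theorem \cite[\S 3]{HPS77}, this bunching condition implies that $E^s$ is a $C^1$ section of $\PP(TM)$ near $\Lambda$, and hence on $M$. Its antiholomorphic derivative $\sigma$ is a continuous $f$-invariant $(0,1)$-form with values in $\operatorname{Hom}(E^s,N)$. Therefore
\[
\|\sigma_x\|\leq\|\sigma_{f^k(x)}\|\cdot\|D_xf^k|_{E^s}\|\cdot\frac{\|D_xf^k\|}{\|D_xf^k|_{N}\|}.
\]
As $k\to+\infty$, the first and the third factors stay bounded, and the second tends to zero. Thus $\sigma=0$.
\end{proof}

\subsection{Foliations on surfaces}

\begin{example}
\label{ex-inoue}
We recall the first family of surfaces of Inoue \cite{In74}. Take a matrix in $\mathrm{SL}_3(\Z)$ with a positive eigenvalue $\alpha\neq1$ and non-real eigenvalues $\beta,\overline{\beta}$. It defines a lattice $\Gamma\subset\R\times\C$ preserved by the map
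\[
A(w,z)=(\alpha w,\beta z).
\]
The quotient of $(\HH\times\C)/\Gamma$ by $\langle A\rangle$ is a compact surface with $b_1=1$ and zero Euler characteristic. We say that it is of \emph{type $S^0$}. It carries the foliations $\{z=\mathrm{const}\}$ and $\{w=\mathrm{const}\}$.

The characteristic polynomial of $A$ is irreducible over $\Q$. So the torus $(\R\times\C)/\Gamma$ has no proper non-trivial invariant subtori, and the image of $\{0\}\times\C$ is dense in it. If $\alpha<1$, this torus is a hyperbolic attractor for the action of $A$ on $(\C\times\C)/\Gamma$.
\end{example}

\begin{theorem}[{\cite{Br97}}]
\label{thm-brunella}
A holomorphic foliation by curves without singularities on a connected compact complex surface of Kodaira dimension less than $2$ is one of the following:
\begin{enumerate}
\item a rational or elliptic fibration;
\item a foliation transverse to a rational or elliptic fibration;
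\item a turbulent foliation, that is, one which has finitely many fibers of an elliptic fibration as leaves and is transverse to the others;
\item a linear foliation on a torus;
\item one of the standard foliations on a Hopf or Inoue surface.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem-brunella}
In cases (4) and (5) the leaves are uniformized by $\C$, except for the foliation $\{z=\mathrm{const}\}$ on a surface of type $S^0$. Hence, if all leaves are non-compact hyperbolic Riemann surfaces, only this foliation and those of case (2) remain.
\end{remark}

\section{Series of partial fractions}

Let $L\subset\C$ be a lattice. For a bounded function $d\colon L\to\C$ and an integer $j\geq3$, put
\[
S_j(d,z)=\sum_{n\in L}\frac{d(n)}{(z-n)^j}.
\]
This is a meromorphic function of $z$ whose set of poles is $\supp d$. The aim of this section is to choose $L$ and $j$ so that $S_j$ and $S_{j+1}$ have no common zeros, for many functions $d$ at once.

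\begin{definition}
A lattice $L$ is \emph{general} if no four of its points lie on a circle, and no non-degenerate triangle with vertices in $L$ has an angle in $\pi\Q$.
\end{definition}

\begin{lemma}
The lattice $\Z+\tau\Z$ is general for almost every $\tau\in\HH$.
\end{lemma}

\begin{proof}
Regard lattice points as polynomials in $\tau$ of degree at most one. If $n_1,n_2,n_3$ are not collinear, the ratio $(n_1-n_3)/(n_2-n_3)$ is a non-constant function of $\tau$. So its argument belongs to $\pi\Q$ only on a null set. If no three of $n_1,\ldots,n_4$ are collinear, the cross-ratio
\[
\frac{(n_1-n_3)(n_2-n_4)}{(n_2-n_3)(n_1-n_4)}
\]
is non-constant, because $n_1-n_3$ is proportional to neither factor of the denominator. So it is real only on a null set. There are countably many triples and quadruples.
\end{proof}

\begin{proposition}
\label{prop-zeros}
Let $L$ be a general lattice, and let $R>0$. Then there is an integer $j\geq3$ such that
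\[
\bigl(S_j(d,z),S_{j+1}(d,z)\bigr)\neq(0,0)
\]
for all $d\colon L\to\{-1,0,1\}$ and all $z\in\C$ with $0<\dist(z,\supp d)\leq R$.
\end{proposition}

\begin{proof}
For large $j$ only the poles nearest to $z$ matter, and there are at most three of them. We first choose $j$ so as to prevent three poles from cancelling.

Let $\Delta=(n_1,n_2,n_3)$ be an ordered triple of distinct points of $L$ on a circle of radius at most $R$, with center $z_\Delta$. Put $u_i=(z_\Delta-n_i)^{-1}$. The number $\omega_\Delta=u_1/u_2$ has modulus one. Up to sign, its argument is twice the angle of the triangle at $n_3$, so $\omega_\Delta$ is not a root of unity. The solutions of
\begin{equation}
\label{eq-linear}
\sum_i x_i=\sum_i u_ix_i=0
\end{equation}
are the multiples of the vector
\[
(k_1,k_2,k_3)=(u_2-u_3,\,u_3-u_1,\,u_1-u_2),
\]
whose entries are non-zero. The points $u_i$ are distinct and lie on a circle, so they are not collinear. Hence there is a unique $t_\Delta\in\C$ with
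\[
\re\bigl((u_i-u_1)t_\Delta\bigr)=\log|k_1/k_i|,\qquad i=2,3.
\]
Put $\zeta_\Delta=(k_1/k_2)\exp\bigl(-(u_2-u_1)t_\Delta\bigr)$.

Up to translation, there are finitely many triples $\Delta$. For each of them, the powers of $\omega_\Delta$ are equidistributed on the unit circle. So there are $\varepsilon>0$ and an infinite set $J$ of integers $j\geq3$ such that
\begin{equation}
\label{eq-avoid}
|\omega_\Delta^j-\zeta_\Delta|>\varepsilon,\qquad|\omega_\Delta^j+\zeta_\Delta|>\varepsilon
\end{equation}
for all $\Delta$ and all $j\in J$. We claim that every large $j\in J$ has the required property.

Suppose that there are counterexamples $(d_j,z_j)$ for infinitely many $j\in J$. Translating by $L$ and taking a subsequence, we arrange that $z_j\to z_0$, and that $d_j\to d$ pointwise. Then $r=\dist(z_0,\supp d)\leq R$. Let $n_1,\ldots,n_m$ be the points of $\supp d$ at distance $r$ from $z_0$. Since $L$ is general, $m\leq3$.

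There is $r'>r$ such that, for large $j$, all the other points of $\supp d_j$ are at distance at least $r'$ from $z_j$. Comparing with the convergent series of exponent $3$, we see that they contribute $O((r')^{-j})$ to both sums. This is negligible with respect to each of the numbers
\[
x_{i,j}=d(n_i)(z_j-n_i)^{-j},\qquad 1\leq i\leq m.
\]
The vanishing of $S_j(d_j,z_j)$ thus forces $m\geq2$, and so $r>0$. Since $S_{j+1}(d_j,z_j)$ vanishes too, every limit point of the vectors $(x_{i,j})_{i}$, normalized to have length one, satisfies \eqref{eq-linear} with $u_i=(z_0-n_i)^{-1}$. For $m=2$ this system has no non-zero solutions. Therefore $m=3$. For the triple $\Delta=(n_1,n_2,n_3)$ we get $z_0=z_\Delta$ and
\begin{equation}
\label{eq-limit}
\frac{d(n_1)}{d(n_i)}\left(\frac{z_j-n_i}{z_j-n_1}\right)^j\longrightarrow\frac{k_1}{k_i},\qquad i=2,3.
\end{equation}

The function $q_i(z)=(z-n_i)/(z-n_1)$ has modulus one at $z_\Delta$, and its logarithmic derivative there is $u_i-u_1$. So the map $(\log|q_2|,\log|q_3|)$ vanishes at $z_\Delta$ and has invertible differential at this point. Taking absolute values in \eqref{eq-limit}, we conclude that $j(z_j-z_\Delta)\to t_\Delta$. It follows that
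\[
q_2(z_j)^j=\omega_\Delta^j\exp\bigl((u_2-u_1)t_\Delta+o(1)\bigr).
\]
Now \eqref{eq-limit} gives $\omega_\Delta^j\to\pm\zeta_\Delta$, which contradicts \eqref{eq-avoid}.
\end{proof}

\section{Proof of main results}

We begin with Theorem~\ref{thm-threefold}. Fix a general lattice $L$, a number $R$ such that every point of $\C$ is within distance $R$ of $4L$, and an integer $j$ given by Proposition~\ref{prop-zeros}. Put
\[
S(d,z)=\bigl(S_j(d,z),S_{j+1}(d,z)\bigr),\qquad P(z)=S(1,z),\qquad
D=\begin{pmatrix}2^{-j}&0\\0&2^{-j-1}\end{pmatrix}.
\]
Thus $P$ is a pair of rational functions on the elliptic curve $E=\C/L$. Its only pole is at the origin, and the principal part there is $(z^{-j},z^{-j-1})$.

\begin{construction}
\label{constr-threefold}
Take two copies $V_0$ and $V_1$ of $E\times\C^2$, with coordinates $(z,w)$ and $(z,w')$. Let $V$ be obtained by gluing them over $E\setminus\{0\}$ by the rule
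\[
w'=w-P(z).
\]
The group $\C^2$ acts on $V$ by translations in the second coordinate, and we denote this action by $x\mapsto x+u$. In the chart $V_0$, define a rational self-map of $V$ by
\begin{equation}
\label{eq-map}
f(z,w)=\bigl(2z,\;D(P(z)-w)\bigr).
\end{equation}
\end{construction}

\begin{lemma}
\label{lem-etale}
The space $V$ is a smooth quasi-projective threefold. The map $f$ is an \'etale morphism, and $f(x+u)=f(x)-Du$.
\end{lemma}

\begin{proof}
Consider the map $(z,[1:w],[1:w'])$ from $V$ to $E\times\PP^2\times\PP^2$. It is regular. Indeed, multiplying by $z^{j+1}$, we see that $[1:w']$ extends to the fiber of $V_0$ over the origin with value $[0:0:1]$. The same holds for $[1:w]$ on $V_1$. The preimages of the open sets $E\times\C^2\times\PP^2$ and $E\times\PP^2\times\C^2$ are $V_0$ and $V_1$, and each of them is embedded as the graph of a morphism. So $V$ is a locally closed subvariety of $E\times\PP^2\times\PP^2$. In particular, it is separated.

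The map $f$ sends $(z,w')\in V_1$ to $(2z,-Dw')\in V_0$. The remaining points of $V$ lie in $V_0$ over the origin. Near them we use the chart $V_1$ on the target, and obtain
\[
(z,w)\longmapsto\bigl(2z,\;DP(z)-P(2z)-Dw\bigr).
\]
The principal parts of $DP(z)$ and $P(2z)$ at the origin coincide, so this map is regular there. Both formulas define \'etale maps with the stated equivariance.
\end{proof}

Next we describe a symbolic model of the attractor. It is a planar version of the period doubling sequence.

\begin{construction}
\label{constr-tiling}
Let $\widehat{L}=L\otimes\Z_2$ be the $2$-adic completion of $L$. For $a\in\widehat{L}\setminus\{0\}$, let $v(a)$ be the largest $k$ such that $a\in2^k\widehat{L}$, and put $v(0)=\infty$. We say that $a\in\widehat{L}$ is a \emph{center} of a function $c\colon L\to\{0,1\}$ if
\[
c(n)\equiv v(n-a)\pmod 2\qquad\text{for all } n\in L\setminus\{a\}.
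\]
When $a\in L$, the value $c(a)$ is arbitrary. This condition is closed in $(a,c)$, so the set $\Sigma\subset\{0,1\}^L$ of functions which have a center is compact. Put
\[
\TT=(\C\times\Sigma)/L,\qquad n\cdot(z,c)=\bigl(z+n,\,c(\,\cdot-n)\bigr).
\]
This is a compact space, locally homeomorphic to the product of a disc and $\Sigma$. The images of the sets $\C\times\{c\}$ are called its \emph{leaves}. Define a substitution $\theta$ by
\[
(\theta c)(2n)=1-c(n)\quad\text{for } n\in L,\qquad(\theta c)(n)=0\quad\text{for } n\in L\setminus 2L.
\]
If $a$ is a center of $c$, then $2a$ is a center of $\theta c$. So the formula $F(z,c)=(2z,\theta c)$ defines a continuous map $F\colon\TT\to\TT$.
\end{construction}

\begin{lemma}
\label{lem-difference}
Let $c,c'\in\Sigma$ have centers $a\neq a'$, and put $k=v(a-a')$. Then the support of $c-c'$ is contained in a coset of $2^kL$, and it contains a coset of $2^{k+2}L$. In particular, the center of an element of $\Sigma$ is unique.
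\end{lemma}

\begin{proof}
If $v(n-a)<k$, then $v(n-a')=v(n-a)$, and so $c(n)=c'(n)$. If $v(n-a)=k+1$, then $v(n-a')=k$, and so $c(n)\neq c'(n)$.
\end{proof}

\begin{lemma}
\label{lem-mixing}
The set $\Sigma$ is a Cantor set, every leaf of $\TT$ is dense, and $F$ is a mixing homeomorphism.
\end{lemma}

\begin{proof}
Let $c,c'\in\Sigma$ have centers $a,a'$, and let $K\subset L$ be finite. Choose $k$ larger than $v(n-a')$ for all $n\in K\setminus\{a'\}$. If $a'\in L$, require also that $k\equiv c'(a')\pmod2$. Since $a+L$ is dense in $\widehat{L}$, some translate of $c$ has a center $b$ with $v(b-a')=k$. This translate agrees with $c'$ on $K$, and it is different from $c'$ by Lemma~\ref{lem-difference}. So $\Sigma$ has no isolated points, and all $L$-orbits in it are dense. This gives the first two assertions.

The map $\theta$ is a bijection from $\Sigma$ to the set of elements with center in $2\widehat{L}$. Every point of $\TT$ has a representative $(z,c)$ with $c$ in this set, and it is unique up to the action of $2L$. Hence $F$ is bijective, and so it is a homeomorphism.

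Finally, let $O,O'\subset\TT$ be non-empty open sets. As $\TT$ is compact and its leaves are dense, every disc of sufficiently large radius in a leaf meets $O'$. The set $O$ contains a disc in a leaf, and $F$ doubles the radii of such discs. Thus $F^k(O)$ meets $O'$ for all large $k$.
\end{proof}

\begin{proposition}
\label{prop-embedding}
The formula $\Phi(z,c)=(z,S(c,z))\in V_0$, for $z\notin L$, extends to a topological embedding $\Phi\colon\TT\to V$. It is holomorphic on the leaves, the derivative $\partial_z\Phi$ is continuous, and $\Phi\circ F=f\circ\Phi$.
\end{proposition}

\begin{proof}
The formula is invariant under $L$. Let $n\in L$. If $c(n)=0$, then $w=S(c,z)$ is holomorphic near $z=n$, and we extend $\Phi$ using the chart $V_0$. If $c(n)=1$, then $w'=S(c-1,z)$ is holomorphic near $z=n$, and we use the chart $V_1$. The series converge uniformly in $c$ and locally uniformly in $z$. Hence $\Phi$ and $\partial_z\Phi$ are continuous. By the definition of $\theta$,
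\[
S(\theta c,2z)=D\,S(1-c,z)=D\bigl(P(z)-S(c,z)\bigr).
\]
Comparing with \eqref{eq-map}, we get $\Phi\circ F=f\circ\Phi$ when $2z\notin L$, and then everywhere by continuity.

It remains to prove that $\Phi$ is injective. Two points with the same image can be represented as $(z,c)$ and $(z,c')$. Suppose that $d=c-c'$ is non-zero. If $z\in L$, the two images lie in the same chart, so $c(z)=c'(z)$. In any case $z\notin\supp d$, and
\[
S(d,z)=0.
\]
If $c$ and $c'$ have the same center, then $\supp d$ is a single point, and this equality is impossible. Otherwise, by Lemma~\ref{lem-difference}, the support of $d$ lies in a coset $n_0+2^kL$, and the support of the function $d_1(n)=d(n_0+2^kn)$ contains a coset of $4L$. Put $z_1=2^{-k}(z-n_0)$. Then $0<\dist(z_1,\supp d_1)\leq R$, and
\[
S(d,z)=D^kS(d_1,z_1)\neq0
\]
by Proposition~\ref{prop-zeros}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threefold}]
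Let $V$ and $f$ be as in Construction~\ref{constr-threefold}, and put $\Lambda=\Phi(\TT)$. By Lemma~\ref{lem-mixing} and Proposition~\ref{prop-embedding}, this set is compact and connected, it satisfies (3), and $f$ restricts to a mixing homeomorphism of it.

Let $E^s$ be the tangent bundle to the orbits of $\C^2$, and let $E^u$ be the line bundle on $\Lambda$ spanned by $\partial_z\Phi$. They form a continuous splitting of $TV|_\Lambda$. In the natural trivializations, $Df$ acts on $E^s$ by the matrix $-D$, and on $E^u$ as multiplication by~$2$. So $\Lambda$ is a hyperbolic set.

For $r>0$, put
\[
U_r=\{x+u\mid x\in\Lambda,\ u\in\C^2,\ \|u\|<r\}.
\]
This set is connected and relatively compact in $V$. It is open, because the map $(z,u)\mapsto\Phi(z,c)+u$ is a local biholomorphism for each $c$. For $r'<r$ we have $\overline{U_{r'}}\subset U_r$, and the sets $U_r$ form a basis of neighborhoods of $\Lambda$. Lemma~\ref{lem-etale} gives
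\[
f(U_r)\subset U_{2^{-j}r}.
\]
Hence $f(U_r)$ is relatively compact in $U_r$, and $\bigcap_{k\geq0}f^k(U_r)=\Lambda$. The set $\Lambda$ meets every orbit of $\C^2$, since $c(0)$ takes both values on $\Sigma$. So the sets $U_r$ exhaust $V$, and $\Lambda$ attracts every point.

Finally, $f$ is a local homeomorphism which is injective on the compact set $\Lambda$. Therefore it is injective on a neighborhood of $\Lambda$, and we may take $U=U_r$ with $r$ small.
\end{proof}

We now turn to surfaces. In the next lemma, $\Lambda$ is a mixing hyperbolic attractor with two-dimensional basin $M$, and $E^s$ and $E^u$ are line bundles. Choose a compact neighborhood $U_0$ of $\Lambda$ with smooth boundary such that $f(U_0)\subset\operatorname{int}U_0$. Then $U_0\setminus f(U_0)$ is a fundamental domain for the action of $\langle f\rangle$ on $M\setminus\Lambda$. This action is free and proper, and
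\[
X=(M\setminus\Lambda)/\langle f\rangle
\]
is a compact complex surface, possibly disconnected or empty. By Lemma~\ref{lem-holomorphic}, the stable foliation descends to a holomorphic foliation of $X$ without singularities.

\begin{lemma}
\label{lem-inoue}
Every connected component of $X$ is an Inoue surface of type $S^0$ with the foliation $\{z=\mathrm{const}\}$.
\end{lemma}

\begin{proof}
Let $X_0$ be a component of $X$, and let $\Omega$ be a component of $M\setminus\Lambda$ over it. As $M$ is connected, $\Omega$ is not compact. So its stabilizer is generated by $f^p$ for some $p\geq1$, and $X_0=\Omega/\langle f^p\rangle$.

A leaf in $X_0$ is covered by a component of $W^s(x)\setminus\Lambda$ for some $x\in\Lambda$, and the deck group is trivial or infinite cyclic. By Theorem~\ref{thm-classical}(1), this component is a hyperbolic plane domain. So the leaf is hyperbolic. It is not compact, because an infinite cyclic cover of a compact curve of genus at least $2$ is not planar.

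Suppose that the foliation of $X_0$ is transverse to a rational fibration. The fibration lifts to $\Omega$. Its fibers are compact transversals, and any two of them are identified by holonomy. So they all have the same finite positive $\mu$-measure. But $f^p$ permutes the fibers and multiplies $\mu$ by $e^{ph}>1$, which is absurd.

Suppose that the foliation is transverse to an elliptic fibration. Holonomy preserves the flat metrics of area one on the smooth fibers. These define a holonomy invariant metric on the normal bundle, which extends over the remaining fibers by holonomy. It lifts to an $f^p$-invariant metric $|\cdot|$ on $N|_\Omega$. Choose a path $(y_t)_{0\leq t\leq1}$ in a stable leaf such that $y_t\in\Omega$ for $t<1$ and $y_1\in\Lambda$. Transport a non-zero vector of $N$ along it by holonomy. The resulting vectors $\nu_t$ are bounded in a Hermitian metric of $M$, and $|\nu_t|$ is a positive constant for $t<1$. Choose integers $k_t$ such that $f^{-pk_t}(y_t)$ stays in a compact subset of $\Omega$. Then $k_t\to+\infty$ as $t\to1$. Since $f$ expands $N$, we get
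\[
|\nu_t|=|Df^{-pk_t}\nu_t|\longrightarrow0,
\]
which is again a contradiction.

By Theorem~\ref{thm-brunella} and Remark~\ref{rem-brunella}, each component of $X$ is either as in the statement, or of general type. Its Euler characteristic is zero in the first case and positive in the second. On the other hand, $X$ is obtained from $U_0\setminus f(\operatorname{int}U_0)$ by gluing the closed $3$-manifolds $\partial U_0$ and $f(\partial U_0)$. Hence
\[
\chi(X)=\chi(U_0)-\chi(f(U_0))=0,
\]
and there are no components of general type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-surface}]
By Theorem~\ref{thm-classical}, we may assume that $\Lambda$ is mixing. Let $M$ be its basin. If $E^u=0$, then $\Lambda$ is a point. Suppose that $E^u\neq0$. Then $E^s\neq0$ as well, since otherwise $\Lambda$ would be a compact manifold with a volume expanding diffeomorphism. So $M$ is a surface, and both bundles have rank one. If $\Lambda=M$, we conclude by Theorem~\ref{thm-ghys}.

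Otherwise, let $\Omega$ be a component of $M\setminus\Lambda$, with stabilizer $\langle f^p\rangle$, where $p\geq 1$. By Lemma~\ref{lem-inoue}, it is a connected infinite cyclic cover of a surface of type $S^0$. Such a cover is unique, because $b_1=1$. So, in the notation of Example~\ref{ex-inoue}, and after replacing $A$ by $A^{-1}$ if necessary, we have
\[
\Omega=(\HH\times\C)/\Gamma,\qquad f^p|_\Omega=A,
\]
and the curves $\{z=\mathrm{const}\}$ lie in stable leaves. Put $T=(\R\times\C)/\Gamma$. We regard $\C$ as the subspace $\{0\}\times\C$, acting on $T$ by translations.

First we construct a map from $T$ onto $\Lambda$. For $y>0$, let $\psi_y\colon T\to\Omega$ be the natural parametrization of the hypersurface $\{\im w=y\}$. Then $f^p\circ\psi_y=\psi_{\alpha y}\circ A$. For $x\in T$, the path $y\mapsto\psi_y(x)$ lies in a stable leaf. Its part between $\alpha^k$ and $\alpha^{k+1}$ is the image under $f^{pk}$ of a similar path between $1$ and $\alpha$. So the length of this part decays exponentially as $k\to+\infty$, uniformly in $x$. Therefore the maps $\psi_{\alpha^k}$ converge uniformly to a continuous map
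\[
\psi\colon T\to\Lambda,\qquad f^p\circ\psi=\psi\circ A.
\]

The curves $t\mapsto\psi(x+t)$, where $t\in\C$, are holomorphic. Their derivative $\psi'(x)$ at $t=0$ is the uniform limit of the vectors $\partial/\partial z$ at $\psi_{\alpha^k}(x)$. The images of these vectors in $N$ are related by holonomy along a stable path of finite length. So $\psi'$ is continuous and nowhere zero. The expansion of $N$ now shows that $|\beta|>1$. Hence the curve $t\mapsto\psi(x+t)$ lies in $W^u(\psi(x))$. Its derivative is bounded below, so it is a covering of this simply connected leaf, that is, a biholomorphism
\begin{equation}
\label{eq-param}
\C\longrightarrow W^u(\psi(x)).
\end{equation}
Since unstable leaves are dense, $\psi(T)=\Lambda$.

Next we determine the fibers of $\psi$. The group
\[
G=\{s\in T\mid\psi(x+s)=\psi(x)\text{ for all }x\in T\}
\]
is a proper closed $A$-invariant subgroup of $T$, so it is finite. Suppose that $\psi(x)=\psi(x')$. The two parametrizations \eqref{eq-param} differ by a linear map, so there is $\zeta\in\C^\times$ with $\psi(x+t)=\psi(x'+\zeta t)$ for all $t\in\C$. Let $H\subset T\times T$ be the closure of the set of pairs $(t,\zeta t)$. It is a subtorus which projects onto both factors, and
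\begin{equation}
\label{eq-joining}
\psi(x+s)=\psi(x'+s')\qquad\text{for all }(s,s')\in H.
\end{equation}
Differentiating, we get $\psi'(x+s)=\zeta\psi'(x'+s')$. Taking the maximum of the norm over $H$, we find that $|\zeta|=1$.

By \eqref{eq-joining}, the group $H\cap(T\times\{0\})$ is contained in $G\times\{0\}$. Hence $\dim H=3$, and the Lie algebra of $H$ is the graph of a linear map $B$ of $\R\times\C$. This map is rational with respect to $\Gamma$, and it acts on $\C$ by $\zeta$. The kernel of $AB-BA$ is a rational subspace containing $\C$, so $AB=BA$. In particular, $B$ preserves the eigenline $\R\times\{0\}$ of $A$. It acts there by the rational number $b=\det B$, since $|\zeta|=1$. The kernel of $B-b$ is then a non-zero rational $A$-invariant subspace. So $B$ is a scalar, and $B=\zeta=\pm1$.

If $B=-1$, choose $s$ such that $x+s=x'-s$, and denote this point by $x_0$. Then \eqref{eq-joining} gives $\psi(x_0+t)=\psi(x_0-t)$, contrary to the injectivity of \eqref{eq-param}. So $B=1$, and \eqref{eq-joining} says that $x'-x\in G$.

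We have shown that $\psi$ induces a homeomorphism from the $3$-torus $T/G$ to $\Lambda$. It conjugates $A$ to $f^p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
For $n\leq2$, apply Theorem~\ref{thm-surface}. For $n\geq3$, take the product of the map $f|_U$ from Theorem~\ref{thm-threefold} with the contraction $\xi\mapsto\xi/2$ of the unit ball in $\C^{n-3}$. Its attractor is $\Lambda\times\{0\}$, and it extends to an automorphism by Remark~\ref{rem-basin}.
\end{proof}

\end{document}
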